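# Privately Synthesizing the Unseen: One Release for Every Symmetric Statistic

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that one differentially private release supports all label-invariant inference about a discrete distribution. Given $O(n/(\varepsilon\beta))$ samples from any distribution, a simple $\varepsilon$-differentially private algorithm outputs an unlabeled dataset whose law is within total variation distance $\beta$ of that of $n$ fresh samples. This bound is optimal. It requires no assumption on the support size or on the sensitivity of the analyses.

We then determine, up to constant factors, how many records must separate a private release from a fresh sample. With $(1+\eta)n$ input samples, $O_\eta(1/\varepsilon^2)$ records suffice for every $n$, whereas earlier guarantees grew as $\sqrt n$. Finally, for joint statistics of $d$ distributions, the sample complexity becomes $\Theta(n^{2d/(d+1)}/(\varepsilon\beta))$.

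## 1 Introduction

How much of statistics survives a privacy constraint? Many questions about a distribution do not depend on the names of its symbols. Examples include its entropy, the number of unseen species, whether it is uniform, and its sorted list of probabilities. Such questions are answered from the *profile* of a sample, which is its list of counts with the labels removed.

Acharya, Kamath, Sun and Zhang [AKSZ18] showed that privacy is cheap for three of them: support size, support coverage and entropy. For each they found an estimator of low sensitivity and added Laplace noise. This leaves open how far the phenomenon extends. As they observe, optimal estimators can be very sensitive. Moreover, each new question needs a new analysis and spends more of the privacy budget.

We ask for the strongest possible extension: a private profile that can be used *as if it came from a fresh sample*. Every estimator, test and confidence set then keeps its non-private guarantee, and any number of them can be run. Given $N$ samples, we wish to release a profile of size $n$. We study three problems.

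- **Exact Synthesis:** the release should be close to a fresh profile in total variation.
- **Approximate Synthesis:** the release should differ from a fresh profile in few records.
- **Joint Synthesis:** exact synthesis for several distributions on a common domain, as needed for closeness testing and divergence estimation.

**Theoretical Results.** We solve all three problems up to constant factors. Exact synthesis with error $\beta$ takes $\Theta(n/(\varepsilon\beta))$ samples. For constant $\varepsilon$ and $\beta$, all label-invariant inference can therefore be made private simultaneously with a constant factor more data. For approximate synthesis, the optimal error is $\Theta(\kappa+\kappa^2)$, where $\kappa=n/(\varepsilon N)$, as soon as $n\ge\kappa^3$. We also find the rate for smaller $n$. For joint synthesis, a constant overhead is impossible: with two distributions, it is of order $n^{1/3}$.

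**Techniques.** Removing labels does not give privacy, and neither does subsampling. We show that together they almost do. Our first algorithm subsamples, removes the labels, and with small probability inserts a few dummy symbols. If a symbol is frequent, subsampling hides each of its records. If it is rare, its appearance can be attributed to a dummy. Since there are no labels, one source of dummies covers all rare symbols.

When few records can be discarded, we write binomial distributions as exact mixtures of a common set of components. We add noise to the number of symbols using each component, and then resample. For several distributions, we take an upper envelope of the subsampling laws and bound its mass.

**Related Work.** Private profiles, also called anonymized histograms, were studied in [HRMS10, BDB16]. Suresh [Sur19] releases the profile of $n$ records with $\ell_1$ error $O(\sqrt{n\log(2/\varepsilon)/\varepsilon})$, and Manurangsi [Man22] shows that this is optimal. Suresh proposed using one such release for all symmetric properties, and [GKKM22] extends the approach to the shuffle and pan-private models. To our knowledge these are the best previous general guarantees. They need an estimator's sensitivity to be smaller than its target accuracy by a factor of $\sqrt n$. We avoid the lower bound of [Man22] because inference only requires closeness to *some* sample, not to the input itself. Our second algorithm borrows noisy cumulative counts, projection and a geometric grid from [Sur19]. Its lower bound combines the multiscale encoding of [Man22] with the private Assouad method [ASZ21].

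Private sampling was introduced in [RSSS21] and extended to many outputs in [CN24]. With labels, even one output over $k$ symbols costs $\Theta(k/(\varepsilon\beta))$ samples [RSSS21]. Subsampling is known to give approximate privacy when rare values are absent or suppressed [CM06, BC21]. Dummy and duplicated records are used in [BGG+22] to make a leaked profile approximately private. Our mixture representation is related to the dyadic decompositions of [LE17], and the envelope mechanism appears in [Fit26].

## 2 Preliminaries

A dataset $x$ is a sequence of records from a countably infinite domain. An algorithm $M$ on datasets of size $N$ is *$(\varepsilon,\delta)$-differentially private* (DP) if $\Pr(M(x)\in E)\le e^\varepsilon\Pr(M(x')\in E)+\delta$ for all events $E$ and all $x,x'$ differing in one record. It is $\varepsilon$-DP if $\delta=0$ [DMNS06]. Throughout,
$$n\ge2,\qquad 0<\varepsilon\le1,\qquad \kappa=\frac{n}{\varepsilon N}.$$
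Running times count real arithmetic operations and draws from elementary distributions.

The *profile* $\Phi(x)$ is the vector of counts of $x$ in decreasing order. Sorting does not increase $\ell_1$ distances. Two profiles $\lambda,\lambda'$ of size $n$ can be realized by datasets that differ in $\frac12\|\lambda-\lambda'\|_1$ records. For two laws on such profiles, let $W$ be the minimum of $\frac12\mathbb E\|\lambda-\lambda'\|_1$ over couplings. Note that $W\ge d_{\rm TV}$.

Let $P_p$ be the law of the profile of $n$ independent samples from $p$. Let $M_p$ be the law of the output of $M$ on $N$ independent samples from $p$. Our lower bounds use two standard consequences of group privacy.

**Lemma 1.** *Let $M$ be $(\varepsilon,\delta)$-DP.*

*(a) $d_{\rm TV}(M_p,M_{p'})\le(\varepsilon+\delta)N\,d_{\rm TV}(p,p')$.*

*(b) Suppose $p(0)\ge1/2$, and $p'$ is obtained by moving mass $\gamma\le1/(\varepsilon N)$ from the symbol $0$ to another symbol. Then $M_{p'}(E)\le e^4(M_p(E)+\delta/\varepsilon)$ for all $E$.*

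*Proof.* Changing one record moves the output law by at most $\varepsilon+\delta$ in total variation. Coupling the samples coordinatewise gives (a). For (b), draw $x$ from $p$ and change each $0$ independently with probability $\gamma/p(0)\le2\gamma$. If this produces $x'$ after $H$ changes, then $\Pr(M(x')\in E)\le e^{\varepsilon H}(\Pr(M(x)\in E)+\delta/\varepsilon)$. Finally, $\mathbb E[e^{\varepsilon H}\mid x]\le\exp(2\gamma N(e^\varepsilon-1))\le e^4$. ∎

For a rate $q\in(0,1)$, let $b_j$ be the mass function of $\mathrm{Bin}(j,q)$. For $j\ge1$,
$$b_{j-1}(y)=b_j(y)\Big(1-\frac{y-qj}{(1-q)j}\Big).\tag{1}$$

**Lemma 2.** *Let $0<\theta\le1$, $j\ge0$ and $r\ge1$. If $\binom j{r-1}>\theta\binom jr$, then $j<2r/\theta$ and $\binom j{r-1}\le(2e/\theta)^{r-1}$.*

*Proof.* The hypothesis gives $r>\theta(j-r+1)$, so $j<2r/\theta$. Now use $\binom j{r-1}\le j^{r-1}/(r-1)!$ and $r^{r-1}/(r-1)!=\prod_{i<r}(1+1/i)^i\le e^{r-1}$. ∎

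### 2.1 Problems of Interest

**Exact Synthesis.** Let $C(n,\beta,\varepsilon)$ be the least $N$ for which some $\varepsilon$-DP algorithm has $d_{\rm TV}(M_p,P_p)\le\beta$ for every $p$.

**Approximate Synthesis.** Let $W^*(n,N,\varepsilon)=\inf_M\sup_pW(M_p,P_p)$, where $M$ ranges over $\varepsilon$-DP algorithms that output a profile of size $n$.

**Joint Synthesis.** The input is $N$ samples from each of $d$ distributions, and neighboring inputs differ in one record. Each symbol now has a vector of $d$ counts. The *joint profile* is the multiset of nonzero count vectors. Let $C_d(n,\beta,\varepsilon)$ be the least $N$ for which an $\varepsilon$-DP algorithm is always within total variation $\beta$ of the joint profile of $n$ samples from each distribution.

Our upper bounds hold for every fixed dataset. Let $S_x$ be the law of the profile of $n$ records drawn from $x$ without replacement. If $x$ is sampled from $p$, the average of $S_x$ is $P_p$. By convexity, it suffices to compare $M(x)$ with $S_x$. The same applies to joint profiles.

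## 3 Statement of Results

**Theorem 1.** *For $N\ge n$, there is a linear-time $\varepsilon$-DP algorithm with $d_{\rm TV}(M(x),S_x)\le15\kappa$ for every dataset $x$. Furthermore, for $0<\beta\le1/3$,*
$$C(n,\beta,\varepsilon)=\Theta\Big(\frac n{\varepsilon\beta}\Big).$$

**Theorem 2.** *Fix $\eta\in(0,1]$. For all $N\ge(1+\eta)n$,*
$$W^*(n,N,\varepsilon)=\Theta\Big(\min\Big\{\kappa+\kappa^2,\ \sqrt{n\kappa\log(2+\kappa^3/n)},\ n\Big\}\Big),$$
*with constants depending only on $\eta$. The upper bound is attained in polynomial time.*

**Theorem 3.** *Fix $d\ge2$. For $2de^{-n/4}\le\beta\le1/1000$,*
$$C_d(n,\beta,\varepsilon)=\Theta\Big(\frac{n^{2d/(d+1)}}{\varepsilon\beta}\Big),$$
*with constants depending only on $d$.*

The lower bounds in Theorems 1 and 2 also hold for $(\varepsilon,\delta)$-DP with $\delta\le\min\{\varepsilon,n/N\}/500$. We do not claim that the algorithm for Theorem 3 is efficient.

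To use a released profile, give its symbols arbitrary names and put its records in random order. Call the result $Y$. An analysis is *label-invariant* if renaming the symbols does not affect it.

**Corollary 4.** *Let $X$ consist of $n$ independent samples from $p$. In each of the following cases, there is an $\varepsilon$-DP release $Y$ and a coupling of $X$ and $Y$ with the stated property.*

1. *With $N=\lceil15n/(\varepsilon\beta)\rceil$ samples: with probability at least $1-\beta$, every label-invariant function takes the same value on $Y$ and on $X$.*
2. *With $N=\lceil(1+\eta)n\rceil$ samples:*
$$\mathbb E\sup_f\frac{|f(Y)-f(X)|}{\Delta_f}=O_\eta(\varepsilon^{-2}).$$
*The supremum is over all nonconstant label-invariant real functions, and $\Delta_f$ is the largest change in $f$ caused by changing one record.*

*Proof.* Couple the profiles by Theorem 1 or 2. Realize them by datasets at minimum Hamming distance, and apply the same random permutation to both. Up to renaming, an independent sample is a uniformly ordered realization of its profile. ∎

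If an analysis only accepts $k$ distinct symbols, and $p$ has support size at most $k$, we first move to the nearest profile with at most $k$ nonzero counts. This at most doubles the distance.

Part 1 needs no sensitivity analysis. For constant $\varepsilon$, a single release attains the non-private sample complexity, up to a constant factor, of every symmetric estimation or testing problem, with an added failure probability of, say, $0.01$. It also supports procedures with high-dimensional outputs, such as profile maximum likelihood [ADOS17] and estimation of the sorted distribution. Analyses may be chosen adaptively.

Part 2 shows that the overhead can be arbitrarily close to $1$ for stable estimators. For example, a sample-optimal entropy estimator has sensitivity $O(n^{-0.99})$ [ADOS17, AKSZ18]. For constant $\varepsilon$, our release adds error $O(n^{-0.99})$, far below the minimax error, which is $\Omega(n^{-1/2})$. The guarantee from [Sur19] is $O(n^{-0.49})$.

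For one estimator fixed in advance, the Laplace mechanism has the smaller error $\Delta_f/\varepsilon$. The additional factor $1/\varepsilon$ is the price of serving all estimators with one profile. Indeed, let $N=2n$ and $n\ge\varepsilon^{-3}$. By Theorem 2 and Kantorovich duality, every private release biases some $f$ by $\Omega(\Delta_f/\varepsilon^2)$ under some $p$.

## 4 Algorithms and Analysis

We prove Theorems 1, 2 and 3 in turn. In each case the algorithm comes first, followed by the matching lower bound.

### 4.1 Exact Synthesis

#### 4.1.1 Upper Bound for Exact Synthesis

A *composition* of $s$ is a sequence of positive integers with sum $s$. Their number is $\mathrm{comp}(s)=2^{s-1}$ for $s\ge1$, and $\mathrm{comp}(0)=1$. Let $t=7/\varepsilon$.

**Algorithm 1.**

1. Draw $s\in\{0,\dots,n\}$ with probability proportional to $\mathrm{comp}(s)\,t^s\binom N{n-s}$.
2. Draw $n-s$ records without replacement.
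3. Draw a uniform composition of $s$. For each part $r$, add $r$ copies of a new dummy symbol.
4. Output the profile of these $n$ records.

Equivalently, among pairs consisting of a set of records and a composition $\pi$, of total size $n$, we choose one with probability proportional to $t^{|\pi|}$. Here $|\pi|$ is the sum of the parts. The normalizing constant does not depend on the data.

**Privacy.** Take formal variables $z_1,z_2,\dots$, set $z_0=1$, and write $z^\lambda=\prod_iz_{\lambda_i}$. Define
$$A_j=\sum_{r=0}^j\binom jrz_r,\qquad G=\sum_{\text{compositions }\pi}t^{|\pi|}z^\pi .$$
If symbol $a$ has count $j_a$ in the input, the total weight of an output $\lambda$ is the coefficient of $z^\lambda$ in $G\prod_aA_{j_a}$. Write $\preceq$ for coefficientwise inequality. We claim that for all $j\ge0$,
$$A_jG\ \preceq\ A_{j+1}G\ \preceq\ (1+\varepsilon)A_jG.\tag{2}$$

The first inequality is clear. For the second, Pascal's rule and Lemma 2 give
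$$A_{j+1}-A_j=\sum_{r\ge1}\binom j{r-1}z_r\ \preceq\ \varepsilon(A_j-1)+\sum_{r\ge1}(2e/\varepsilon)^{r-1}z_r .$$
Appending a part $r$ to a composition is injective, so $z_rG\preceq t^{-r}G$. Moreover,
$$\sum_{r\ge1}(2e/\varepsilon)^{r-1}t^{-r}=\frac\varepsilon{7-2e}\le\varepsilon .$$
Hence $(A_{j+1}-A_j)G\preceq\varepsilon(A_j-1)G+\varepsilon G=\varepsilon A_jG$, proving (2).

Multiply (2) by the factors of the other symbols. We see that deleting a record does not increase any weight, and inserting one multiplies each weight by at most $1+\varepsilon$. Algorithm 1 is therefore $\varepsilon$-DP.

**Accuracy.** We may assume $\kappa<1/15$. Then $\rho:=tn/(N-n)\le7.5\kappa<1/2$. Since $\binom N{n-i}\le\binom Nn\big(\frac n{N-n}\big)^i$,
$$\Pr(s=i)\le2^{i-1}\rho^i\Pr(s=0)\qquad(i\ge1).$$
Summing gives $\Pr(s>0)\le\rho/(1-\rho)\le15\kappa$. When $s=0$, the output has law $S_x$. This proves the upper bounds in Theorem 1.

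We can also extend the $n-s$ chosen records to a uniform set of $n$ records. For $\kappa\le1/30$, this coupling gives
$$W(M(x),S_x)\le\mathbb Es\le\frac{\rho}{(1-2\rho)^2}\le30\kappa.\tag{3}$$

#### 4.1.2 Lower Bound for Exact Synthesis

Let $M$ be $(\varepsilon,\delta)$-DP with $\delta\le\min\{\varepsilon,n/N\}/500$, and let its total variation error be at most $\beta$. Let $p$ be the point mass at $0$. Obtain $p'$ by moving mass $\gamma=\min\{1/(\varepsilon N),1/(2n)\}$ to another symbol. Let $E$ be the event that the profile has more than one nonzero count.

Then $P_p(E)=0$ and $P_{p'}(E)\ge n\gamma(1-\gamma)^{n-1}\ge n\gamma/2$. Since $\delta/\varepsilon\le n\gamma/250$, Lemma 1(b) gives $n\gamma/2-\beta\le e^4(\beta+n\gamma/250)$. Thus
$$\beta\ge\frac{n\gamma}{200}=\frac{\min\{\kappa,1/2\}}{200}.\tag{4}$$
For $\beta<1/400$, this says $N\ge n/(200\varepsilon\beta)$.

For $1/400\le\beta\le1/3$, instead let $p'$ spread mass $2/n$ evenly over $100$ new symbols. Now $P_{p'}(E)\ge1-e^{-2}-1/100>4/5$. Lemma 1(a) gives $4/5-2/3\le4\varepsilon N/n$, so $N\ge n/(30\varepsilon)$. This completes the proof of Theorem 1. ∎

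### 4.2 Approximate Synthesis

#### 4.2.1 Upper Bound for Approximate Synthesis

Assume for now that $(1+\eta)n\le N\le4n$, so that $\kappa=\Theta(1/\varepsilon)$. Set
$$q=1-\eta/8,\qquad\theta=(1-q)\varepsilon/15 .$$
Constants in this subsection may depend on $\eta$. The algorithm subsamples twice at rate $q$. The first round is carried out directly, and the second is simulated from noisy information. The following lemma supplies the components for the simulation.

**Lemma 5.** *Let $m\ge1$, $B=\{m^2,\dots,m^2+2m\}$ and $y_m=\lfloor qm^2\rfloor$. There are a set $V_m$ of size $O(m)$, distributions $g_v$ on $\{0,\dots,m^2+2m\}$ and weights $\omega_v>0$ for $v\in V_m$, and distributions $\pi_i$ on $V_m$ for $i\in B$, such that*
$$b_i=\sum_v\pi_i(v)g_v,\qquad\sum_v\pi_i(v)\omega_v\le1,\qquad\sum_v\frac{c_v}{\omega_v}=O(m).$$
*Here $c_v=\sum_yg_v(y)|y-y_m|$. All of these can be computed in time polynomial in $m$.*

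*Proof.* We repeatedly subtract nonnegative affine functions of $i$ from $b_i(y)$.

*One subtraction.* Let $r\ge0$ be a function on an integer interval $J=[i_0,i_1]$ of length $|J|=i_1-i_0$. Put
$$\Gamma=|J|\sum_{i_0<i<i_1}|r(i+1)-2r(i)+r(i-1)|.$$
We claim there is an affine $u$ with $0\le u\le r\le u+2\Gamma$ on $J$.

If $|J|\le1$, take $u=r$. Otherwise, let $\bar r$ be the affine function agreeing with $r$ at the endpoints. Each increment of $r$ is within $\Gamma/|J|$ of the average increment, so
$$|r(i)-\bar r(i)|\le\Gamma\min\{i-i_0,\,i_1-i\}/|J| .$$
By symmetry, assume $r(i_1)\ge r(i_0)$. If $r(i_1)\ge\Gamma$, take $u(i)=\bar r(i)-\Gamma(i-i_0)/|J|$. If not, then $r\le2\Gamma$ and we take $u=0$. This proves the claim.

*The decomposition.* Halve $B$ recursively down to singletons. At depth $\ell$ there are at most $2^\ell$ intervals, each of length at most $2m2^{-\ell}$. For each $y$, apply the claim to $i\mapsto b_i(y)$ on $B$, subtract the affine function, and recurse on the remainder in each half. This gives
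$$b_i(y)=\sum_{J\ni i}u_J(i,y),$$
where $u_J\ge0$ is affine in $i\in J$. Subtracting an affine function preserves second differences. Hence, if $J$ has parent $J'$, then $u_J(i,y)\le2\Gamma_{J'}(y)$, where $\Gamma_{J'}(y)$ is computed from $i\mapsto b_i(y)$ itself.

*The size of the pieces.* Write $\|f\|=\sum_y|f(y)|\,|y-y_m|$. Applying (1) twice gives
$$b_i(y)-2b_{i-1}(y)+b_{i-2}(y)=\frac{b_i(y)}{(1-q)^2i^2}\Big[(y-qi)^2-\frac{y(i-y)}{i-1}\Big].$$
For $0\le y\le i$, the bracket has absolute value at most $(y-qi)^2+i$. For $i\in B$ we also have $|y-y_m|\le|y-qi|+3m$. The first three absolute central moments of $b_i$ are $O(m)$, $O(m^2)$ and $O(m^3)$. Therefore $\|b_i\|=O(m)$ and $\|b_i-2b_{i-1}+b_{i-2}\|=O(1/m)$. It follows that $\|\Gamma_J\|=O(|J|^2/m)$, and so
$$\|u_J(i,\cdot)\|=O(m4^{-\ell})\quad\text{for $J$ at depth $\ell$ and $i\in J$.}$$

*The components.* For each interval $J$ and each of its endpoints $i'$, create an index $v=(J,i')$. Let $\mu_v=\sum_yu_J(i',y)$, and discard $v$ if $\mu_v=0$. For $J$ at depth $\ell$, set
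$$g_v=u_J(i',\cdot)/\mu_v,\qquad\pi_i(v)=\alpha_v(i)\mu_v,\qquad\omega_v=\frac{(2/3)^\ell}{3\mu_v}.$$
Here $\alpha_v(i)$ is the weight of $i'$ when $i$ is written as a convex combination of the endpoints of $J$. It is $0$ if $i\notin J$.

The mixture identity holds because $u_J$ is affine. Summing it over $y$ shows that $\pi_i$ is a distribution. Each $i$ lies in at most one interval per depth, so $\sum_v\pi_i(v)\omega_v\le\frac13\sum_\ell(2/3)^\ell=1$. Finally,
$$\sum_vc_v/\omega_v\le\sum_\ell2^{\ell+1}\cdot3(3/2)^\ell\cdot O(m4^{-\ell})=O(m).\qquad∎$$

The next lemma shows that, after the first round of subsampling, it is enough to protect counts at the scale of their standard deviation.

**Lemma 6.** *Let $j\ge1$. Suppose $\psi=\psi_1+\psi_2$ on $\{0,\dots,j\}$, where $\psi_1$ is $2\theta$-Lipschitz and $|\psi_2|\le4\theta\sqrt j$. Then*
$$\Big|\frac{\mathbb E_{b_{j-1}}e^\psi}{\mathbb E_{b_j}e^\psi}-1\Big|\le\frac{5\theta}{1-q}=\frac\varepsilon3 .$$

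*Proof.* Let $\nu$ be the distribution proportional to $b_je^\psi$, and let $D=\mathrm{KL}(\nu\|b_j)$. For $1$-Lipschitz $u$, the bounded differences inequality gives $\log\mathbb E_{b_j}e^{t(u-\mathbb E_{b_j}u)}\le jt^2/8$. The variational formula for relative entropy (see [BLM13, Chapter 4]) then gives
$$|\mathbb E_\nu u-\mathbb E_{b_j}u|\le\sqrt{jD/2}.\tag{5}$$
Using Jensen's inequality, then (5) for $\psi_1$ and Pinsker's inequality for $\psi_2$,
$$D=\mathbb E_\nu\psi-\log\mathbb E_{b_j}e^\psi\le\mathbb E_\nu\psi-\mathbb E_{b_j}\psi\le(2\theta+8\theta)\sqrt{jD/2}.$$
Hence $\sqrt{jD/2}\le5\theta j$. By (5), the mean of $\nu$ is within $5\theta j$ of $qj$. The lemma now follows from (1). ∎

**The tree.** Let $h$ be a positive integer or $\infty$. Define a grid by $s_m=m^2$ for $m\le h$, and $s_{m+1}=s_m+\lceil s_m/h\rceil$ for $m\ge h$. Stop at the first point exceeding $N$. Put $w_m=s_m-s_{m-1}$ and $y_m=\lfloor qs_m\rfloor$.

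Form a path on the grid indices, rooted at $0$. Give node $m$ the point mass $g_m$ at $y_m$. For each $1\le m<h$ with $s_m\le N$, attach the elements of $V_m$ to node $m$ as leaves. The tree has $O(N)$ nodes. Each non-root node has a cost and a noise parameter:

- A path node $m$ has cost $c_m=y_m-y_{m-1}\le w_m$ and parameter $a_m=\theta w_m$.
- A leaf $v\in V_m$ has the cost $c_v$ of Lemma 5 and parameter $a_v=\log\big(1+\omega_v(e^{\theta w_m}-1)\big)$.

In both cases, the cost is the earth mover's distance between the distributions at the node and at its parent.

Each count $0\le i\le N$ has a distribution $\pi_i$ on nodes. For $i=0$ it is the point mass at the root. For $1\le i<h^2$ it is given by Lemma 5. For $s_m\le i<s_{m+1}$ with $m\ge h$, it is supported on $m$ and $m+1$, with
$$\pi_i(m):\pi_i(m+1)=\sinh\big(\theta(s_{m+1}-i)\big):\sinh\big(\theta(i-s_m)\big).$$

**Algorithm 2.**

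1. Keep each record independently with probability $q$. For each symbol with $i\ge1$ kept records, place a token at a node drawn independently from $\pi_i$.
2. For each non-root node $v$, let $T_v$ be the number of tokens in its subtree. Set $\tilde T_v=T_v+Z_v$, with independent integer noise $\Pr(Z_v=z)\propto e^{-a_v|z|}$.
3. Find a placement of at most $N$ tokens whose subtree counts $\hat T$ minimize $\sum_vc_v|\hat T_v-\tilde T_v|$.
4. For each token of this placement, independently draw a count from the distribution $g_v$ at its node. These counts form a profile.
5. Resize the profile to $n$ records. If it is too large, sample without replacement. If it is too small, add new symbols of count one.

Step 3 is a dynamic program over the tree, whose state is the number of tokens in a subtree. The algorithm thus runs in polynomial time.

**Privacy.** It suffices to consider $\tilde T$. Fix a value of $\tilde T$ and a symbol with input count $j\ge1$. Let $F(v)>0$ be the probability of this value given that the symbol's token is at $v$. Having no token is equivalent to having one at the root. Moving the token from $v$ to its parent changes only $T_v$, and by one. So it changes $\log F$ by at most $a_v$.

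Set $\psi(i)=\log\sum_v\pi_i(v)F(v)$. The probability of the fixed value is $\mathbb E_{b_j}e^\psi$. If one record of the symbol is deleted, it becomes $\mathbb E_{b_{j-1}}e^\psi$. We verify the hypothesis of Lemma 6.

First let $s_m\le i<s_{m+1}$ with $1\le m<h$. Lemma 5 gives $\sum_v\pi_i(v)e^{a_v}\le e^{\theta w_m}$. By Jensen's inequality, $\sum_v\pi_i(v)e^{-a_v}\ge e^{-\theta w_m}$. Hence
$$|\psi(i)-\log F(m)|\le\theta w_m\le2\theta m .$$
For $i\le h^2$, let $\psi_1$ linearly interpolate the values $\psi_1(s_m)=\log F(m)$. It is $\theta$-Lipschitz. Since $i-s_m\le2m$, we have $|\psi(i)-\psi_1(i)|\le4\theta\sqrt i$.

Next let $s_m\le i\le s_{m+1}$ with $m\ge h$. Then
$$e^{\psi(i)}=\frac{F(m)\sinh(\theta(s_{m+1}-i))+F(m+1)\sinh(\theta(i-s_m))}{\sinh(\theta(s_{m+1}-i))+\sinh(\theta(i-s_m))}.$$
Because $|\log F(m+1)-\log F(m)|\le\theta(s_{m+1}-s_m)$, the numerator is a nonnegative combination of $e^{\theta i}$ and $e^{-\theta i}$. So is the denominator. Thus $\psi$ is $2\theta$-Lipschitz here and agrees with $\log F$ at grid points. Set $\psi_1=\psi$ for $i\ge h^2$.

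Lemma 6 now shows that deleting a record multiplies the probability by a factor in $[1-\varepsilon/3,1+\varepsilon/3]$. Neighboring datasets share a common deletion, and $(1+\varepsilon/3)/(1-\varepsilon/3)\le1+\varepsilon$. Algorithm 2 is therefore $\varepsilon$-DP.

**Accuracy.** There are three sources of error.

*Noise.* The original placement is feasible in Step 3, so $\sum_vc_v|\hat T_v-T_v|\le2\sum_vc_v|Z_v|$. Pad both placements to $N$ tokens at the root. By matching from the leaves upward, we can pair their tokens so that exactly $|\hat T_v-T_v|$ pairs cross the edge above $v$. Couple the draws in each pair optimally. The profile in Step 4 is then within expected $\ell_1$ distance $2\sum_vc_v\mathbb E|Z_v|$ of the profile drawn from the original placement.

We have $\mathbb E|Z_v|=1/\sinh a_v\le2/(e^{a_v}-1)$. With $\phi(u)=u/(e^u-1)$, Lemma 5 gives
$$\sum_vc_v\mathbb E|Z_v|=O\Big(\frac1\theta\sum_m\phi(\theta w_m)\Big).$$
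The function $\phi$ is decreasing, is at most $1$, and decays exponentially. If $h=\infty$, then $w_m\ge m$ and the sum over $m$ is $O(1/\theta)$. If $h$ is finite, then $w_{h+1+l}\ge h(1+1/h)^l\ge h2^{\lfloor l/h\rfloor}$. In that case the sum is at most
$$h+h\sum_{l\ge0}\phi(\theta h2^l)=O\Big(h\log\Big(2+\frac1{\theta h}\Big)\Big).$$

*Rounding.* Consider draws from the original placement. A symbol with $i<h^2$ kept records receives a count with law exactly $b_i$. If $i\ge h^2$, its count is within expected distance $\sqrt i+2i/h+1\le4i/h$ of a draw from $b_i$. Up to expected $\ell_1$ error $4N/h$, we therefore have the profile of a set $U$ containing each input record independently with probability $q^2$.

*Resizing.* If two inputs to Step 5 differ by one inserted record, its outputs can be coupled to differ in at most one record. For sampling, exchange the extra record, when chosen, for a uniform unchosen one. For padding, the claim is immediate. So the two $\ell_1$ errors above also bound their contributions to $W$.

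If $|U|\ge n$, resizing $U$ gives exactly $S_x$. Otherwise, extend $U$ to a uniform set of $n$ records, at distance at most $n-|U|$. Since $\mathbb E|U|\ge(1+\eta/2)n$,
$$\mathbb E(n-|U|)_+\le\frac{\operatorname{Var}|U|}{4(\mathbb E|U|-n)}=O(1).$$

**Choosing $h$.** For $h=\infty$, these bounds give $W(M(x),S_x)=O(\kappa^2)$. For finite $h$, they give
$$W(M(x),S_x)=O\big(n/h+h\kappa\log(2+\kappa/h)\big).$$
Let $\Lambda=\log(2+\kappa^3/n)$. If $n\ge\kappa\Lambda$, take $h=\lceil\sqrt{n/(\kappa\Lambda)}\,\rceil$. Then $\kappa/h\le\sqrt{\Lambda\kappa^3/n}$, so the logarithm is $O(\Lambda)$ and the error is $O(\sqrt{n\kappa\Lambda})$. If $n<\kappa\Lambda$, the trivial bound $W\le n$ is stronger.

**Larger $N$.** Let $N>4n$. If $\kappa\le1/30$, use (3). Otherwise, draw $2n$ records without replacement and run Algorithm 2 with privacy parameter $\varepsilon_0=\min\{1,1/(4\kappa)\}$. By amplification by subsampling [BBG18], the resulting privacy parameter is at most $\log(1+\frac{2n}N(e^{\varepsilon_0}-1))\le\varepsilon$. The new value of $\kappa$ is $1/(2\varepsilon_0)=\Theta(\kappa)$. This proves the upper bound in Theorem 2.

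#### 4.2.2 Lower Bound for Approximate Synthesis

**Lemma 7.** *Let $\kappa_0\le\kappa$, and let $L,h$ be positive integers with $2^{L+13}h\le\kappa_0$ and $2Lh^2\kappa_0\le n$. Every $(\varepsilon,\delta)$-DP algorithm with $\delta\le\varepsilon$ has $W(M_p,P_p)\ge Lh\kappa_0/128$ for some $p$.*

*Proof.* Choose powers of two $s\in(\kappa_0/8,\kappa_0/4]$ and $w_0\in[2^{10}h,2^{11}h)$. For $0\le l<L$, let $w_l=2^lw_0\le s$. For each such $l$ and each $0\le i<h$, create a group of $s/w_l$ symbols. Given bits $v=(v_{l,i})$, let $p^v$ assign each symbol of this group the probability
$$w_l(2h+2i+v_{l,i})/n .$$
The total is at most $4Lh^2s/n\le1/2$. One more symbol receives the remaining mass.

Let $\mu^v$ be the vector $np^v$ in decreasing order. Each group occupies the same coordinates of $\mu^v$ for every $v$. In a fresh sample, each count in group $(l,i)$ has variance at most $4hw_l$. The expected $\ell_1$ deviation of the group is thus at most $(s/w_l)\sqrt{4hw_l}\le s/16$. The deviation of the extra symbol is at most the sum of the others. Hence
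$$\mathbb E_{\lambda\sim P_{p^v}}\|\lambda-\mu^v\|_1\le Lhs/8 .$$

Flipping one bit moves $p^v$ by $s/n$ in total variation. By Lemma 1(a), it moves the output law by at most $2s/\kappa\le1/2$. It also moves $\mu^v$ by $s$ in $\ell_1$ on the coordinates of that group. The two expected errors on those coordinates therefore sum to at least $s/2$. Averaging over $v$ and summing over groups, some $v$ has
$$\mathbb E_{\lambda\sim M_{p^v}}\|\lambda-\mu^v\|_1\ge Lhs/4 .$$
The triangle inequality gives $W\ge Lhs/16\ge Lh\kappa_0/128$. ∎

If $\kappa<2^{14}$ or $n<2^{15}$, the rate in Theorem 2 is $O(\min\{\kappa,1\})$, and (4) suffices. Assume otherwise. If $\kappa>n/2$, take $\kappa_0=n/2$ and $L=h=1$ to obtain $\Omega(n)$.

In the remaining case, take $\kappa_0=\kappa$ and let $D=\sqrt{n/(2\kappa)}\ge1$. If $\kappa<2^{14}D$, take $L=1$ and $h=\lfloor2^{-14}\kappa\rfloor$ to obtain $\Omega(\kappa^2)$. Otherwise take
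$$L=\big\lfloor\min\{D^2,\ \log_2(\kappa/D)-13\}\big\rfloor,\qquad h=\lfloor D/\sqrt L\rfloor .$$
Both are positive and satisfy the conditions of Lemma 7. Since $(\kappa/D)^2=2\kappa^3/n$,
$$Lh\kappa\ge\tfrac12\kappa D\sqrt L=\Omega\Big(\min\Big\{n,\ \sqrt{n\kappa\log(2+\kappa^3/n)}\Big\}\Big).$$
This completes the proof of Theorem 2. ∎

### 4.3 Joint Synthesis

Constants in this section may depend on $d$.

#### 4.3.1 Upper Bound for Joint Synthesis

Let $N$ be a sufficiently large constant times $n^{2d/(d+1)}/(\varepsilon\beta)$. Set $q=2n/N$, $\theta=\varepsilon/8$ and $\rho=2eq/\theta=O(\kappa)$. We may assume $q\le\theta/200$.

Let $Q_x$ be the law of the joint profile when each record is kept independently with probability $q$. Define
$$\bar Q_x(\lambda)=\sup_{x'}e^{-\varepsilon d_{\rm ham}(x,x')/2}Q_{x'}(\lambda),\qquad\mathcal Z_x=\sum_\lambda\bar Q_x(\lambda).$$
The algorithm samples from $\bar Q_x/\mathcal Z_x$. It then subsamples each of the $d$ samples to size $n$, and outputs a fixed joint profile if one is too small.

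Changing a record changes $\bar Q_x$ and $\mathcal Z_x$ by factors of at most $e^{\varepsilon/2}$, so the algorithm is $\varepsilon$-DP. Under $Q_x$, some sample is too small with probability at most $de^{-n/4}\le\beta/2$, by the Chernoff bound. Since $\bar Q_x\ge Q_x$, the total error is at most $\beta/2+1-1/\mathcal Z_x$. It remains to prove
$$1-1/\mathcal Z_x=O\big(\rho\,n^{(d-1)/(d+1)}\big).\tag{6}$$

**Bounding the envelope.** Let $\xi_j(r)=\rho^r\mathbf 1\{r\ge\max(1,\theta j/2)\}$, which is nonincreasing in $j$. From $b_{j+1}(r)=(1-q)b_j(r)+qb_j(r-1)$ and Lemma 2, we get
$$b_{j+1}\le(1+\theta)b_j+\theta\xi_j,\qquad b_j\le(1+\theta)b_{j+1}.$$
By induction, $b_{j'}\le ub_j+(u-1)\xi_j$, where $u=(1+\theta)^{|j-j'|}$.

For a count vector $\mathbf j$, put $f_{\mathbf j}=\bigotimes_lb_{j_l}$ and $\Xi_{\mathbf j}=\bigotimes_l(b_{j_l}+\xi_{j_l})-f_{\mathbf j}$. Multiplying over coordinates gives
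$$f_{\mathbf j'}\le Uf_{\mathbf j}+(U-1)\Xi_{\mathbf j},\qquad U=(1+\theta)^{\|\mathbf j-\mathbf j'\|_1}.$$
The two coefficients sum to at most $U^2$.

Fix $x$. For a finite set $T$ of symbols, form the product measure that uses $\Xi_{\mathbf j}$ for symbols in $T$ and $f_{\mathbf j}$ for the others, where $\mathbf j$ is the symbol's count vector in $x$. Let $Q^T$ be its image on joint profiles. Multiplying the last inequality over symbols and expanding gives
$$Q_{x'}\le(1+\theta)^{4d_{\rm ham}(x,x')}\sup_TQ^T .$$
Hence $\bar Q_x\le\sup_TQ^T$ pointwise.

**Grouping similar symbols.** Put the count $j$ in class $\lceil10\sqrt{qj}\,\rceil$. A *cell* $B=(m_1,\dots,m_d)$ is a product of classes. We consider only the cells that contain a symbol's count vector in $x$, including the zero cell. By (1),
$$\|b_j-b_{j-1}\|_1\le\sqrt{2q/j}\le2\sqrt2\big(\sqrt{qj}-\sqrt{q(j-1)}\big).$$
Within a class, these distances sum to less than $1/2$. So the pointwise minimum of the $b_j$ in a class has mass at least $1/2$, and their maximum has mass at most $3/2$. In class $m\ge1$ we also have $\theta j/2\ge(m-1)^2$. Therefore $\sup_{\mathbf j\in B}\Xi_{\mathbf j}$ has mass
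$$\sigma_B=O\Big(\sum_{l=1}^d\rho^{\max(1,m_l-1)}\Big).\tag{7}$$

Delete any $t$ symbols from $B$, and consider the law of the subsampled joint profile of its remaining symbols. We claim that this law is dominated by a measure of mass at most $2^{dt}$ that does not depend on which symbols were deleted.

For the zero cell this is trivial. In any other cell, all the $f_{\mathbf j}$ dominate a common measure $f$ of mass $\gamma\ge2^{-d}$. Declare each symbol *generic* independently with probability $\gamma$. Generic symbols draw from $f/\gamma$, and the others draw from their normalized remainder $f_{\mathbf j}-f$. Record the number $\ell$ of generic symbols and the multiset $\omega$ of the other draws. Let $\nu$ and $\nu'$ be the laws of $(\ell,\omega)$ before and after the deletion. All deleted symbols are generic with probability $\gamma^t$, so
$$\nu'(\ell,\omega)\le\gamma^{-t}\nu(\ell+t,\omega).$$
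The joint profile is generated from $(\ell,\omega)$ by a fixed random map. Applying this map to both sides proves the claim.

**Summing over cells.** By the claim, all $Q^T$ with $t_B$ symbols of $T$ in each cell $B$ are dominated by one measure of mass at most $\prod_B(2^d\sigma_B)^{t_B}$. Our choice of $N$ ensures $2^d\sigma_B<1$. Summing over $(t_B)$ gives $\mathcal Z_x\le\prod_B(1-2^d\sigma_B)^{-1}$, and so
$$1-1/\mathcal Z_x\le2^d\sum_B\sigma_B .$$

There are $dN$ records, so the cells satisfy $\sum_B\sum_l(m_l-1)_+^2\le100qdN=200dn$. Fix one coordinate $m_l$. Cells with this value are distinct lattice points in dimension $d-1$. Once $J$ exceeds a constant, any $J$ of them contribute $\Omega(J^{1+2/(d-1)})$ to this sum. There are thus $O(n^{(d-1)/(d+1)})$ such cells. Summing (7) over $l$ and $m_l$ proves (6).

#### 4.3.2 Lower Bound for Joint Synthesis

The counts in the first $d-1$ samples can act as labels for the last one. Let $A^2=4000d$ and $R=\lfloor(n/(2A^2))^{1/(d+1)}\rfloor$. If $R=0$, then $n$ is bounded and Theorem 1 suffices. Otherwise, take $K=R^{d-1}=\Theta(n^{(d-1)/(d+1)})$ symbols indexed by $i\in\{1,\dots,R\}^{d-1}$, and one further symbol $0$.

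For $l<d$, the $l$th distribution gives symbol $i$ mass $(Ai_l)^2/n$. These masses sum to at most $1/2$. The last distribution gives symbol $i$ mass $\gamma v_i$, where $v\in\{0,1\}^K$ and $\gamma=\min\{1/(\varepsilon N),1/(2Kn)\}$. All remaining mass is on $0$. Put $\tau=Kn\gamma=\min\{K\kappa,1/2\}$.

Decode a symbol with counts $Y_1,\dots,Y_{d-1}$ by rounding each $\sqrt{Y_l}/A$ to the nearest integer. A binomial $Y$ with mean $\mu$ satisfies $\mathbb E(\sqrt Y-\sqrt\mu)^2\le\operatorname{Var}(Y)/\mu\le1$. In fresh samples of size $n$, symbol $i$ is therefore decoded incorrectly with probability at most $4d/A^2=0.001$, independently of the last sample.

Let $E_i$ be the event that the last sample has profile $(n-1,1)$ and its singleton decodes to $i$. These events are disjoint and are determined by the joint profile. For fresh samples:

- If $v_i=1$, then $E_i$ has probability at least $0.999\,n\gamma/2$.
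- The union of the $E_i$ with $v_i=0$ has probability at most $0.001\tau+Kn\gamma^{n-1}\le0.002\tau$. The second term covers the case in which $0$ is the singleton.

Let $M_v$ be the output law of an $\varepsilon$-DP algorithm with error $\beta$. Apply Lemma 1(b) to the last distribution, and average over uniform $v$. This gives
$$\frac{0.999\,\tau}4-\beta\le\mathbb E_v\sum_{i:v_i=1}M_v(E_i)\le e^4\,\mathbb E_v\sum_{i:v_i=0}M_v(E_i)\le e^4(\beta+0.002\tau).$$
Thus $\beta\ge\tau/400$. Since $\beta\le1/1000$, we have $\tau=K\kappa$, and so $N\ge Kn/(400\varepsilon\beta)$. This completes the proof of Theorem 3. ∎

## References

- [ADOS17] J. Acharya, H. Das, A. Orlitsky, A. T. Suresh. A unified maximum likelihood approach for estimating symmetric properties of discrete distributions. ICML 2017.
- [AKSZ18] J. Acharya, G. Kamath, Z. Sun, H. Zhang. INSPECTRE: Privately estimating the unseen. ICML 2018.
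- [ASZ21] J. Acharya, Z. Sun, H. Zhang. Differentially private Assouad, Fano, and Le Cam. ALT 2021.
- [BBG18] B. Balle, G. Barthe, M. Gaboardi. Privacy amplification by subsampling: Tight analyses via couplings and divergences. NeurIPS 2018.
- [BC21] A. Bharadwaj, G. Cormode. Sample and threshold differential privacy: Histograms and applications. arXiv:2112.05693.
- [BDB16] J. Blocki, A. Datta, J. Bonneau. Differentially private password frequency lists. NDSS 2016.
- [BGG+22] J. Bell, A. Gascón, B. Ghazi, R. Kumar, P. Manurangsi, M. Raykova, P. Schoppmann. Distributed, private, sparse histograms in the two-server model. CCS 2022.
- [BLM13] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
- [CM06] K. Chaudhuri, N. Mishra. When random sampling preserves privacy. CRYPTO 2006.
- [CN24] A. Cheu, D. Nayak. Differentially private multi-sampling from distributions. arXiv:2412.10512.
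- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [Fit26] J. Fitzsimons. Pure-DP statistical query release at the conjectured square-root rate. arXiv:2607.20418.
- [GKKM22] B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi. Anonymized histograms in intermediate privacy models. NeurIPS 2022.
- [HRMS10] M. Hay, V. Rastogi, G. Miklau, D. Suciu. Boosting the accuracy of differentially private histograms through consistency. PVLDB, 2010.
- [LE17] C. T. Li, A. El Gamal. Distributed simulation of continuous random variables. IEEE Transactions on Information Theory, 2017.
- [Man22] P. Manurangsi. Tight bounds for differentially private anonymized histograms. SOSA 2022.
- [RSSS21] S. Raskhodnikova, S. Sivakumar, A. Smith, M. Swanberg. Differentially private sampling from distributions. NeurIPS 2021.
- [Sur19] A. T. Suresh. Differentially private anonymized histograms. NeurIPS 2019.
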